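\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,titlesec,enumerate}
\usepackage[margin=2.7cm]{geometry}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\FDT}{\mathrm{FDT}}
\newcommand{\FP}{\mathrm{FP}}
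\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\DeclareMathOperator{\Aut}{Aut}

\title{Finite polygraphic resolutions without inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract --} We prove that a category has a resolution by a free strict $\infty$-category with finitely many generators in each dimension if, and only if, it has finite derivation type and is of homological type bi-$\FP_\infty$. In particular, a monoid with a finite convergent presentation has such a resolution, as conjectured by Lafont and Métayer. Guiraud and Malbos had obtained this conclusion for resolutions with formal inverses. We give a closed formula for the number of generators, optimal up to a term that depends only on the dimension and on the number of relations. The proof rests on a Hurewicz theorem for weakly invertible cells. Finally, we show that formal inverses cannot always be removed from a finite resolution of a $p$-category when $p\geq3$.

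\medskip
\textbf{M.S.C. 2020 --} 18N30; 18G10; 20M50; 68Q42.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An overview of the finiteness problem}

\subsubsection{Two kinds of polygraphic resolutions}
A presentation of a monoid, or of a small category $\bC$, can be continued with relations among the relations, and so on in every dimension. Métayer formalised the result as a trivial fibration $X^*\to\bC$, where $X^*$ is the free strict $\infty$-category on a polygraph $X$,~\cite{Me}. We call this an \emph{$\infty$-resolution}. It is a cofibrant replacement in the canonical model structure on $\infty$-categories,~\cite{LMW}.

Guiraud and Malbos introduced a variant, which we call an \emph{$(\infty,1)$-resolution}, where each generator of dimension at least $2$ comes with a strict formal inverse,~\cite{GM}. In an $\infty$-resolution, inverses have to be supplied by further generators. They are inverses only up to higher cells, which must in turn be inverted and made coherent. It is thus not clear that a resolution that is \emph{finite}, meaning finite in each dimension, can be kept so when formal inverses are forbidden.

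\subsubsection{From convergence to finiteness}
Squier proved that a monoid with a finite convergent presentation is of homological type left-$\FP_3$ and has finite derivation type, written $\FDT_3$,~\cite{Sq,SOK}. The homological statement extends to all dimensions,~\cite{An,Ko,Br}. This led to the following \emph{finiteness conjecture} of Lafont and Métayer,~\cite{La,LM}:
\begin{quote}
\emph{A monoid with a finite convergent presentation has a finite $\infty$-resolution.}
\end{quote}
The closest result is the main theorem of Guiraud and Malbos: a convergent presentation of a category, taken reduced, extends to an $(\infty,1)$-resolution whose $k$-cells, for $k\geq3$, are the critical $(k-1)$-fold branchings,~\cite[Theorem~4.5.3]{GM}; see also~\cite[Chapter~23]{Book}. Henry has recently given an analogue for quasicategories,~\cite{He}. Without formal inverses, Hadzihasanovic, Loubaton, Ozornova and Rovelli have shown that a certain finite polygraph models the coherent walking equivalence,~\cite{HLOR}. This amounts to inverting a single free-standing cell. To our knowledge, the conjecture itself has remained open.

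\subsubsection{From homological to homotopical finiteness}
A category is $\FDT_n$ when it has an $(\infty,1)$-resolution that is finite up to dimension $n$. Guiraud and Malbos prove
\[
\FDT_n\;\Longrightarrow\;\FP_n\;\Longrightarrow\;\text{bi-}\FP_n,
\]
where the last two conditions refer to natural systems and to bimodules, respectively. They conjecture that the second implication is strict,~\cite[5.2.5]{GM}. For $n=3$, there exist finitely presented monoids that are bi-$\FP_3$ but not $\FDT_3$,~\cite{KO,PO}, and the next dimension is studied in~\cite{MPP}. For spaces, Wall showed that finiteness becomes a homological matter beyond the lowest dimensions,~\cite{Wa}. Gray and Steinberg have proved a statement of this kind for equivariant classifying spaces of monoids,~\cite{GS}. We follow Wall's strategy for polygraphs.

\subsection{Organisation and main results}

\subsubsection{A Hurewicz theorem}
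In Section~\ref{s:res}, we recall the chain complex of a resolution, and we deduce its exactness for $\infty$-resolutions from two theorems of Guetta. In Section~\ref{s:hur}, we prove that this complex computes the groups of closed top-dimensional cells of a partial resolution, once these cells are made invertible (Theorem~\ref{t:hur}). No strict inverse is needed in lower dimensions.

\subsubsection{Construction of resolutions}
In Section~\ref{s:cons}, we use this computation to remove formal inverses.
\begin{quote}
\textbf{Theorem~\ref{t:main}.} \emph{If a category has an $(\infty,1)$-resolution with $c_k$ cells in each dimension $k$, then it has an $\infty$-resolution with the same $0$-cells and $1$-cells, with $2c_2$ cells of dimension $2$, with $4c_2+2c_3$ cells of dimension $3$, and with
\[
2(c_2+\dots+c_n)+8(n-3)c_2
\]
cells of each dimension $n\geq4$.}
\end{quote}
The finiteness conjecture follows (Corollary~\ref{c:conj}). Convergence is only a sufficient condition, and we also obtain a necessary and sufficient one.
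\begin{quote}
\textbf{Theorem~\ref{t:char}.} \emph{For a category $\bC$ and $3\leq n\leq\infty$, the following are equivalent: $\bC$ has an $\infty$-resolution that is finite up to dimension $n$; it is $\FDT_n$; it is $\FDT_3$ and $\FP_n$; it is $\FDT_3$ and bi-$\FP_n$.}
\end{quote}
On the way, we see that $\FP_n$ and bi-$\FP_n$ are always equivalent, contrary to the conjecture of~\cite{GM}.

\subsubsection{Examples}
Section~\ref{s:ex} shows the limits of these results. For a free commutative monoid, every $\infty$-resolution has at least $2(c_2+\dots+c_n)$ cells of dimension $n$, so that only the term $8(n-3)c_2$ might be improved. Then, since both kinds of resolutions make sense for $p$-categories, one may ask whether Theorem~\ref{t:main} has an analogue for every $p$. It does not.
\begin{quote}
\textbf{Theorem~\ref{t:counter}.} \emph{For every $p\geq3$, there exists a $p$-category with a finite $(\infty,p)$-resolution, all of whose $\infty$-resolutions have infinitely many $(p+3)$-cells.}
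\end{quote}
We have not settled the case $p=2$.

\section{Resolutions and their Abelianisation}\label{s:res}

\subsection{Polygraphic resolutions}

\subsubsection{Notation}
We use the conventions of~\cite{GM}. Higher categories are small, strict and globular. The source and target of a cell $f$ are $s(f)$ and $t(f)$, and the composite $f\star_i g$ is written in diagrammatic order. Any two $0$-cells are considered parallel. A \emph{cellular extension} of an $n$-category $\cX$ is a set $\Gamma$ of formal $(n+1)$-cells between parallel $n$-cells. We write $\cX[\Gamma]$ for the $(n+1)$-category it generates freely, and $\cX/\Gamma$ for the quotient of $\cX$ by the relations $s(\gamma)=t(\gamma)$.

The free $n$-category on an $n$-polygraph $X$ is $X^*$. The free $(n,p)$-category on an $(n,p)$-polygraph $\Sigma$, whose cells above dimension $p$ are strictly invertible, is $\Sigma^\top$. We write $X_k$ for the set of generating $k$-cells and $X_k^*$ for the underlying $k$-category of $X^*$, and similarly for $\Sigma$.

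\subsubsection{Symmetric extensions}\label{sym}
A cellular extension $\Gamma$ is \emph{symmetric} if, with each cell $A\to B$, it contains a cell $B\to A$. In that case, two $n$-cells $A$ and $B$ are equal in $\cX/\Gamma$ if, and only if, $\cX[\Gamma]$ has an $(n+1)$-cell from $A$ to $B$. Indeed, the latter relation is the least preorder that contains $\Gamma$ and is compatible with compositions. It is symmetric when $\Gamma$ is, hence it is the congruence generated by $\Gamma$.

\subsubsection{Resolutions}
Let $\cC$ be a $p$-category, with only identities above dimension $p$, and let $p<n\leq\infty$. An $n$-functor $\cX\to\cC$, written $f\mapsto\bar f$, is \emph{acyclic} if it is bijective on $0$-cells and if, for all parallel $k$-cells $f$ and $g$ of $\cX$ with $k<n$, every $(k+1)$-cell $\bar f\to\bar g$ lifts to a $(k+1)$-cell $f\to g$. A cell lies \emph{over} a $p$-cell $w$ if its image is $w$ or an iterated identity of $w$.

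An \emph{$n$-resolution} of $\cC$ is an $n$-polygraph $X$ with an acyclic $n$-functor $X^*\to\cC$. An \emph{$(n,p)$-resolution} is an $(n,p)$-polygraph $\Sigma$ with an acyclic $n$-functor $\Sigma^\top\to\cC$. A resolution of either kind extends to one with $n=\infty$: in each further dimension, adjoin one generator for each pair of parallel cells.

For a category $\bC$, the lifting condition says that each $1$-cell of $\bC$ has a representative, that two representatives of the same $1$-cell are joined by a $2$-cell, and that any parallel $k$-cells, for $2\leq k<n$, are joined by a $(k+1)$-cell. Thus $(n,1)$-resolutions are the partial polygraphic resolutions of length $n$ of~\cite{GM}, and $\bC$ is $\FDT_n$ when it has a finite one.

\subsection{The Reidemeister-Fox-Squier complex}

From here to the end of Section~\ref{s:cons}, we fix a category $\bC$.

\subsubsection{Natural systems}
A \emph{natural system} $D$ on $\bC$ consists of Abelian groups $D_w$, indexed by the $1$-cells of $\bC$, and of associative and unital actions $D_w\to D_{uwv}$, written $a\mapsto uav$. Given a set $Y$ whose elements $\varphi$ have degrees $\bar\varphi$ among the $1$-cells of $\bC$, the \emph{free} natural system $F[Y]$ has as $w$-component the free Abelian group on the symbols $u[\varphi]v$ with $u\bar\varphi v=w$.

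The category $\bC$ is $\FP_n$ if the constant natural system $\Zb$ has a projective resolution that is finitely generated up to degree $n$. It is bi-$\FP_n$ if the same holds for the bimodule $\Zb\bC$. By Schanuel's lemma, if a module is of type $\FP_n$, then each of its finitely generated free partial resolutions of length $k<n$ has a finitely generated last kernel,~\cite[Lemma~5.1.3]{GM}.

\subsubsection{The complex of a resolution}
Let $X$ be a resolution of $\bC$ of either kind. A $0$-cell $x$ has degree $1_x$, and any other cell $f$ has as degree the $1$-cell $\bar f$ over which it lies. As in~\cite[5.3]{GM}, the bracket extends from generators to all $k$-cells, for $k\geq1$, with values in $F[X_k]$, by
\begin{equation}\label{e:bracket}
[1_f]=0,\qquad [f\star_0g]=[f]\bar g+\bar f[g],\qquad [f\star_ig]=[f]+[g]\quad(i\geq1).
\end{equation}
The complex $F[X]$ has differentials $\delta_1[\varphi]=\bar\varphi[t(\varphi)]-[s(\varphi)]\bar\varphi$ and
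\[
\delta_k[f]=[s(f)]-[t(f)]\qquad(k\geq2),
\]
the last formula being valid for every $k$-cell $f$. It is augmented over $\Zb$ by $u[x]v\mapsto1$. We put $Z_k(X)=\ker\delta_k$.

\subsubsection{Two theorems of Guetta}
An $\infty$-functor is \emph{discrete Conduché} if each factorisation $g\star_ih$ of the image of a cell lifts to a unique factorisation of that cell. These $\infty$-functors are stable under pullback. For a free $\infty$-category $\cX$, let $\lambda(\cX)_k$ be the Abelian group generated by the $k$-cells, with relations $f\star_ig=f+g$. It is free on the generating $k$-cells, and $t-s$ makes $\lambda(\cX)$ a complex. We use the following results.
\begin{enumerate}[\bf i)]
\item If the target of a discrete Conduché $\infty$-functor is free on a polygraph, then its source is free on the cells that are sent to generators,~\cite[Theorem~5.12]{Gu1}.
\item If $X$ is an $\infty$-resolution of a category, then $\lambda(X^*)$ has the homology of the nerve of that category,~\cite[Theorem~1]{Gu2}. The case of monoids is due to Lafont and Métayer,~\cite{LM}.
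\end{enumerate}
The next proof adapts Guetta's use of slice categories to categories of factorisations.

\begin{proposition}\label{p:exact}
If $X$ is an $\infty$-resolution or an $(\infty,1)$-resolution of $\bC$, then $F[X]$ is a free resolution of the natural system $\Zb$.
\end{proposition}

\begin{proof}
The second case is~\cite[Theorem~5.4.3]{GM}. For the first one, fix a $1$-cell $w$ of $\bC$. Let $\bC_w$ be the category whose objects are the pairs $(u,v)$ with $uv=w$, and whose arrows are the triples $(u,a,v):(u,av)\to(ua,v)$ with $uav=w$. It has the terminal object $(w,1)$. The functor $\bC_w\to\bC$ sending $(u,a,v)$ to $a$ is discrete Conduché, because the only factorisation of $(u,ab,v)$ over $(a,b)$ is $(u,a,bv)(ua,b,v)$.

Hence the pullback $\cX_w=X^*\times_{\bC}\bC_w$ is free on the triples $(u,\varphi,v)$, where $\varphi$ is a generator and $u\bar\varphi v=w$. Its projection onto $\bC_w$ is acyclic, being a pullback of an acyclic $\infty$-functor. So $\lambda(\cX_w)$ has the homology of a point. By~\eqref{e:bracket}, the map $(u,f,v)\mapsto u[f]v$ identifies $\lambda(\cX_w)$ with $F[X]_w$, up to the signs of the differentials.
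\end{proof}

\section{A Hurewicz theorem for polygraphs}\label{s:hur}

\subsection{Gerbes}

We first identify with one another, canonically, all the groups of closed top-dimensional cells of a highly connected $m$-category.

\subsubsection{Definition}
For $m\geq1$, we call \emph{$m$-gerbe} a non-empty $m$-category $\cK$ such that:
\begin{enumerate}[\bf i)]
\item for $0\leq k<m$ and any parallel $k$-cells $f$ and $g$, there is a $(k+1)$-cell $f\to g$;
\item the $m$-cells are invertible;
\item for every $(m-1)$-cell $f$, the group $\Aut(f)$ of $m$-cells $f\to f$ is Abelian.
\end{enumerate}
For $m\geq2$, the last condition follows from the others. Indeed, given $f:x\to y$, choose $g:y\to x$ and write $\star$ for $\star_{m-2}$. Since $g\star f$ is isomorphic to $1_y$, the exchange relation shows that $a\star g\star f$ is conjugate to $a$, for every $a$ in $\Aut(f)$. Thus $a\mapsto a\star g$ embeds $\Aut(f)$ into $\Aut(f\star g)\simeq\Aut(1_x)$, which is Abelian by the Eckmann-Hilton argument.

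We denote by $\Pi(\cK)$ the Abelian group with one generator $\langle A,B\rangle$ for each pair of parallel $m$-cells, subject to
\begin{equation}\label{e:pi}
\langle A,B\rangle+\langle B,C\rangle=\langle A,C\rangle,\qquad
\langle A\star_iA',B\star_iB'\rangle=\langle A,B\rangle+\langle A',B'\rangle\quad(0\leq i<m).
\end{equation}
It is functorial in $\cK$, and $\langle A,A\rangle=0$ holds for every $A$.

\begin{lemma}\label{l:gerbe}
For every $(m-1)$-cell $f$ of an $m$-gerbe $\cK$, the map $a\mapsto\langle a,1_f\rangle$ is an isomorphism $\Aut(f)\to\Pi(\cK)$. In particular, $\Pi$ preserves finite products of $m$-gerbes.
\end{lemma}

\begin{proof}
We proceed by induction on $m$. For $m=1$, choose arrows $T_x:f\to x$, with $T_f=1_f$, and put $\widehat A=T_x\star_0A\star_0T_y^-$ for $A:x\to y$. As $\Aut(f)$ is Abelian, the assignment $\langle A,B\rangle\mapsto\widehat A\star_0\widehat B^-$ respects~\eqref{e:pi}. It gives the required inverse, because
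\[
\langle A,B\rangle=\langle\widehat A,\widehat B\rangle=\langle\widehat A\star_0\widehat B^-,1_f\rangle.
\]

For $m\geq2$, each $\cK(x,y)$ is an $(m-1)$-gerbe. Put $\Pi_{xy}=\Pi(\cK(x,y))$. By induction, $\Pi$ preserves products of these gerbes, so that $\star_0$ induces morphisms of groups
\[
\Pi_{xy}\times\Pi_{yz}\longrightarrow\Pi_{xz},\qquad(a,b)\longmapsto a*b.
\]
This operation is associative, with the zeros $0_{xx}$ as units. By definition, $\Pi(\cK)$ is the quotient of $\bigoplus\Pi_{xy}$ by the relations $a*b=a+b$.

Since $0_{xy}*0_{yz}=0_{xz}$, the morphisms
\[
\Pi_{xy}\longrightarrow\Pi_{x'y'},\qquad a\longmapsto0_{x'x}*a*0_{yy'}
\]
are closed under composition, and they are identities when $(x',y')=(x,y)$. So they form a transitive system of isomorphisms. Moreover, we have $a*b=a*0_{yz}+0_{xy}*b$. Hence the relations $a*b=a+b$ amount exactly to identifying the groups $\Pi_{xy}$ along this system. Every $\Pi_{xy}\to\Pi(\cK)$ is therefore an isomorphism, and the induction hypothesis concludes the proof.
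\end{proof}

\subsection{The Hurewicz isomorphism}

Let $X$ be an $n$-resolution or an $(n,1)$-resolution of $\bC$, with $3\leq n<\infty$, and let $\cX$ be $X^*$ or $X^\top$ accordingly. For a cellular extension $\Gamma$ of $\cX$, we denote by $B_\Gamma$ the natural subsystem of $Z_n(X)$ generated by the elements $[s(\gamma)]-[t(\gamma)]$, for $\gamma$ in $\Gamma$. By~\eqref{e:bracket}, the bracket of an $n$-cell of $\cX/\Gamma$ is well defined modulo $B_\Gamma$.

\begin{theorem}\label{t:hur}
Assume that the $n$-cells of $\cX/\Gamma$ are invertible. Then, for every $(n-1)$-cell $f$ over $w$, the bracket induces an isomorphism
\[
\Aut_{\cX/\Gamma}(f)\;\simeq\;\big(Z_n(X)/B_\Gamma\big)_w.
\]
In particular, if $B_\Gamma=Z_n(X)$, then parallel $n$-cells of $\cX/\Gamma$ are equal.
\end{theorem}

\begin{proof}
The cells of $\cX/\Gamma$ over $w$, with dimensions lowered by one, form an $(n-1)$-gerbe $\cK_w$. Here we use $n-1\geq2$ to get commutativity. Put $\Pi_w=\Pi(\cK_w)$. By Lemma~\ref{l:gerbe}, the $0$-composition of $\cX$ induces associative and unital morphisms of groups $*:\Pi_w\times\Pi_{w'}\to\Pi_{ww'}$. The formula $uav=0_u*a*0_v$ makes $\Pi$ a natural system, in which
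\begin{equation}\label{e:leibniz}
a*b=aw'+wb\qquad(a\in\Pi_w,\ b\in\Pi_{w'}).
\end{equation}
The assignment $\langle A,B\rangle\mapsto[A]-[B]$ respects~\eqref{e:pi} and defines a morphism $h:\Pi\to Z_n(X)/B_\Gamma$. By Lemma~\ref{l:gerbe}, it is sufficient to invert $h$.

Extend $X$ to an infinite resolution $Y$ of the same kind. For a composite $(n+1)$-cell $\Theta:A\to B$ of $Y$, put $d(\Theta)=\langle A,B\rangle$, where $A$ and $B$ are taken in $\cX/\Gamma$. The map $d$ obeys the rules~\eqref{e:bracket}. For $\star_n$ this is the first relation of~\eqref{e:pi}, for $\star_1,\dots,\star_{n-1}$ it is the second one, and for $\star_0$ it is~\eqref{e:leibniz}. Consequently, the morphism $D:F[Y_{n+1}]\to\Pi$ that agrees with $d$ on generators satisfies $D[\Theta]=d(\Theta)$ for every $\Theta$.

Parallel $(n+1)$-cells have the same image by $d$, so that $D\delta_{n+2}=0$. By Proposition~\ref{p:exact}, the map $\delta_{n+1}$ identifies the cokernel of $\delta_{n+2}$ with $Z_n(X)$. Hence $D=k\delta_{n+1}$ for a morphism $k:Z_n(X)\to\Pi$. Any parallel $n$-cells $A$ and $B$ of $\cX$ are joined by some $\Theta$, which gives
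\[
k\big([A]-[B]\big)=\langle A,B\rangle.
\]
In particular, $k$ vanishes on $B_\Gamma$. The elements $[A]-[B]$ generate the image $Z_n(X)$ of $\delta_{n+1}$, and the elements $\langle A,B\rangle$ generate $\Pi$. So $k$ induces an inverse of $h$.
\end{proof}

\section{Construction of resolutions}\label{s:cons}

\subsection{Resolutions with inverses}

\begin{proposition}\label{p:real}
Let $\Sigma$ be a $(3,1)$-resolution of $\bC$. Every free resolution $F$ of the natural system $\Zb$ that agrees with $F[\Sigma]$ up to degree $3$ is isomorphic to the complex of an $(\infty,1)$-resolution extending $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ has been extended to an $(n,1)$-resolution that realises $F$ up to degree $n\geq3$. Let $e$ be an element of degree $w$ in a basis of $F_{n+1}$, and choose an $(n-1)$-cell $f$ over $w$. By Theorem~\ref{t:hur} with $\Gamma$ empty, the boundary of $e$ is $[A]$ for an $n$-cell $A:f\to f$. We adjoin a generator $e:A\to1_f$. These generators form an extension $\Gamma$ with $B_\Gamma=Z_n(\Sigma)$, because $F$ is exact. By Theorem~\ref{t:hur} again, we obtain an $(n+1,1)$-resolution.
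\end{proof}

\subsection{Resolutions without inverses}

In this subsection, $\varphi\cdot\psi$ denotes the $(n-1)$-composite of two $n$-cells.

\begin{theorem}\label{t:main}
Let $\Sigma$ be an $(\infty,1)$-resolution of $\bC$, and put $c_k=|\Sigma_k|$. Then $\bC$ has an $\infty$-resolution $X$ with $X_0=\Sigma_0$, $X_1=\Sigma_1$, $|X_2|=2c_2$, $|X_3|=4c_2+2c_3$ and
\[
|X_n|=2(c_2+\dots+c_n)+8(n-3)c_2\qquad(n\geq4).
\]
\end{theorem}

\begin{proof}
\emph{The generators.} For $n\geq2$, the set $X_n$ consists of a set $P_n$ together with an opposite cell $\varphi':t(\varphi)\to s(\varphi)$ for each $\varphi$ in $P_n$. We also single out a subset $R_n$ of $P_n$. We start with $P_2=R_2=\Sigma_2$, and we put $R_1=\emptyset$. For $n\geq2$, the set $P_{n+1}$ consists of:
\begin{itemize}
\item a cell $S_\varphi:\varphi'\cdot\varphi\to1_{t(\varphi)}$ for each $\varphi$ in $P_n$;
\item a cell $N_\varphi:\varphi\cdot\varphi'\to1_{s(\varphi)}$ for each $\varphi$ in $R_n$;
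\item a family $E_{n+1}$, indexed by $\Sigma_{n+1}\sqcup R_{n-1}$ and chosen below, of cells $A\to1_f$, where $A:f\to f$ is an $n$-cell and $f$ is a $1$-cell or an iterated identity of a $1$-cell.
\end{itemize}
The set $R_3$ consists of the cells $S_\varphi$ and $N_\varphi$ for $\varphi$ in $\Sigma_2$. For $n\geq3$, the set $R_{n+1}$ consists of the cells $N_\varphi$ only. Note that, for $n\geq3$, the target of every cell of $P_n$ is an identity.

Let $D_n\subseteq Z_n(X)$ be the natural system freely generated by the elements $[\varphi]+[\varphi']$, for $\varphi$ in $P_n$. Since $F[X_n]=F[P_n]\oplus D_n$, the quotient $Z_n(X)/D_n$ is isomorphic to the kernel of $\delta_n$ on $F[P_n]$. We choose the families $E_{n+1}$ while proving, by induction on $n\geq2$:
\begin{itemize}
\item[$(\mathrm A_n)$] the cells of $X$ of dimension at most $n$ form an $n$-resolution of $\bC$;
\item[$(\mathrm B_n)$] there is an isomorphism $Z_n(X)/D_n\simeq Z_n(\Sigma)\oplus F[R_{n-1}]$.
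\end{itemize}
Assertion $(\mathrm A_2)$ follows from~\ref{sym}, and $(\mathrm B_2)$ from $P_2=\Sigma_2$. Assume $(\mathrm A_n)$ and $(\mathrm B_n)$.

\medskip
\emph{The choice of $E_{n+1}$.} We arrange that the map $F[E_{n+1}]\to Z_n(X)/D_n$ induced by $\delta_{n+1}$ is
\begin{equation}\label{e:E}
\delta_{n+1}\oplus\mathrm{id}\;:\;F[\Sigma_{n+1}]\oplus F[R_{n-1}]\longrightarrow Z_n(\Sigma)\oplus F[R_{n-1}].
\end{equation}
For $n=2$, the quotient of $X_2^*$ by the cells $S_\varphi$ and $N_\varphi$ is $\Sigma_2^\top$. For $\gamma$ in $\Sigma_3$, we take as $A$ any representative of $s(\gamma)\cdot t(\gamma)^-$ in $X_2^*$.

For $n\geq3$, let $\Gamma$ be the auxiliary extension that imposes $\varphi\cdot\varphi'=1$ and $\varphi'\cdot\varphi=1$ for all $\varphi$ in $P_n$. It makes every $n$-cell invertible, and $B_\Gamma=D_n$. By Theorem~\ref{t:hur}, every element of $(Z_n(X)/D_n)_w$ is the class of an $n$-cell $A:f\to f$ of $X_n^*$, where $f$ is the iterated identity of a representative of $w$. We choose such an $A$ for the image by~\eqref{e:E} of each basis element.

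\medskip
\emph{Proof of $(\mathrm B_{n+1})$.} The map $\delta_{n+1}$ sends the summand of $F[P_{n+1}]$ generated by the $S_\varphi$ isomorphically onto $D_n$. It sends the summand generated by the $N_\varphi$, which is a copy of $F[R_n]$, into $D_n$. The map~\eqref{e:E} is onto, by Proposition~\ref{p:exact}, and its kernel is $Z_{n+1}(\Sigma)$. Hence
\begin{equation}\label{e:onto}
\delta_{n+1}\big(F[P_{n+1}]\big)=Z_n(X),
\end{equation}
and the kernel of $\delta_{n+1}$ on $F[P_{n+1}]$ is isomorphic to $Z_{n+1}(\Sigma)\oplus F[R_n]$.

\medskip
\emph{Proof of $(\mathrm A_{n+1})$.} By~\ref{sym}, we have to show that parallel $n$-cells of $X_n^*/X_{n+1}$ are equal. For $n=2$, this quotient is $\Sigma_2^\top/\Sigma_3$, and the claim holds by hypothesis. For $n\geq3$, by~\eqref{e:onto} and Theorem~\ref{t:hur}, it is sufficient to show that $\varphi$ and $\varphi'$ are mutually inverse in the quotient, for each $\varphi$ in $P_n$. The relation $\varphi'\cdot\varphi=1$ is imposed, and so is $\varphi\cdot\varphi'=1$ when $\varphi$ is in $R_n$.

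Let $\varphi:A\to1_g$ be in $P_n\setminus R_n$. Consider the strict monoidal category $\mathcal M$ whose objects are the $(n-1)$-cells $g\to g$, whose arrows are the $n$-cells of the quotient between them, and whose tensor product $\otimes$ is $\star_{n-2}$.

If $n\geq4$, then $\varphi$ is some $S_\psi$ or belongs to $E_n$, and in both cases $g$ is an identity. By the Eckmann-Hilton argument for $\star_{n-3}$ and $\star_{n-2}$, the product $\otimes$ is strictly commutative on objects and arrows. The exchange relation gives
\[
\varphi\cdot\varphi'=\varphi\otimes\varphi'=(A\otimes\varphi')\cdot(\varphi\otimes A)=A\otimes(\varphi'\cdot\varphi)=1_A.
\]

If $n=3$, then $A$ is a composite of whiskered generating $2$-cells. Each of them has an inverse up to isomorphism, since the cells of $R_3$ are invertible in the quotient. So $A\otimes-$ is an equivalence of $\mathcal M$, and $\varphi\cdot\varphi'=A\otimes e$ for an endomorphism $e$ of the unit object. Then
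\[
e=(\varphi'\cdot\varphi)\otimes e=\varphi'\cdot(A\otimes e)\cdot\varphi=\varphi'\cdot\varphi\cdot\varphi'\cdot\varphi=1,
\]
so that $\varphi\cdot\varphi'=1_A$. This completes the induction.

\medskip
\emph{The number of cells.} We have $|P_2|=|R_2|=c_2$ and $|R_n|=2c_2$ for $n\geq3$, together with
\[
|P_{n+1}|=|P_n|+|R_n|+|R_{n-1}|+c_{n+1}.
\]
Thus $|P_3|=2c_2+c_3$ and $|P_n|=(4n-11)c_2+c_3+\dots+c_n$ for $n\geq4$. We conclude with $|X_n|=2|P_n|$.
\end{proof}

A category with a finite convergent presentation has a finite $(\infty,1)$-resolution,~\cite[Theorem~4.5.3 and Corollary~4.5.4]{GM}. So we obtain the conjecture of Lafont and Métayer.

\begin{corollary}\label{c:conj}
A category, and in particular a monoid, with a finite convergent presentation has a finite $\infty$-resolution. For a reduced presentation, its cells are counted by Theorem~\ref{t:main}, where $c_2$ is the number of rules and $c_k$, for $k\geq3$, is the number of critical $(k-1)$-fold branchings.
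\end{corollary}

\subsection{Comparison of the finiteness conditions}

\begin{proposition}\label{p:bi}
For $0\leq n\leq\infty$, a category is $\FP_n$ if, and only if, it is bi-$\FP_n$.
\end{proposition}

\begin{proof}
A natural system $D$ defines a bimodule $LD$ by $LD(x,y)=\bigoplus_{w:x\to y}D_w$. The functor $L$ is exact, sends $\Zb$ to $\Zb\bC$, and sends $F[Y]$ to a free bimodule on $Y$. Hence $\FP_n$ implies bi-$\FP_n$.

Conversely, if $LD$ is finitely generated, then so is $D$. Indeed, the finitely many homogeneous components of the generators generate a subsystem $D'$ with $LD'=LD$, hence $D'=D$. Now assume bi-$\FP_n$. Then $\Zb$ is finitely generated. If $D$ is the last kernel of a finitely generated free partial resolution of $\Zb$ of length $k<n$, then $LD$ is finitely generated by Schanuel's lemma. So is $D$, and the resolution can be continued by one step.
\end{proof}

\begin{theorem}\label{t:char}
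For a category $\bC$ and $3\leq n\leq\infty$, the following assertions are equivalent:
\begin{enumerate}[\bf i)]
\item $\bC$ has a finite $n$-resolution;
\item $\bC$ is $\FDT_n$;
\item $\bC$ is $\FDT_3$ and $\FP_n$;
\item $\bC$ is $\FDT_3$ and bi-$\FP_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The last two assertions are equivalent by Proposition~\ref{p:bi}, and \textbf{ii)} implies \textbf{i)} by Theorem~\ref{t:main}.

Assume \textbf{iii)}, and let $\Sigma$ be a finite $(3,1)$-resolution. By Schanuel's lemma, $F[\Sigma]$ extends to a free resolution of $\Zb$ with finite bases up to degree $n$. Proposition~\ref{p:real} gives \textbf{ii)}.

Finally, let $X$ be a finite $n$-resolution. Extending it and applying Proposition~\ref{p:exact}, we see that $\bC$ is $\FP_n$. For each generating $2$-cell $\varphi$, there are a $2$-cell $g:t(\varphi)\to s(\varphi)$ and a $3$-cell $\varphi\star_1g\to1$ in $X^*$. Thus $\varphi^-=g$ holds in $X_2^\top/X_3$, and every $2$-cell of this quotient comes from $X_2^*$. Its parallel $2$-cells are therefore equal, so that $\bC$ is $\FDT_3$. This proves that \textbf{i)} implies \textbf{iii)}.
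\end{proof}

For groups, $\FP_n$ is the usual condition of that name,~\cite[Proposition~5.2.6]{GM}, and a finitely presented group of type $\FP_3$ is $\FDT_3$,~\cite{CO}. We thus recover Wall's finiteness condition.

\begin{corollary}
For $3\leq n\leq\infty$, a group has a finite $n$-resolution if, and only if, it is finitely presented and of type $\FP_n$.
\end{corollary}

\section{Examples}\label{s:ex}

\subsection{Free commutative monoids}

The monoid $\Nb^m$ has the convergent presentation with rules $x_jx_i\Rightarrow x_ix_j$, for $i<j$. The sources of its critical $(k-1)$-fold branchings are the strictly decreasing words of length $k$. The associated $(\infty,1)$-resolution $\Sigma$ has $c_k=\binom mk$ cells of dimension $k$, one over each square-free element of length $k$.

\begin{proposition}
For $n\geq2$, every $\infty$-resolution $X$ of $\Nb^m$ satisfies $|X_n|\geq2(c_2+\dots+c_n)$.
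\end{proposition}

\begin{proof}
Let $w$ be square-free of length $k\geq2$. It is sufficient to find two generators over $w$ in each dimension $n\geq k$. For a natural system $D$, let $I(D)$ be the quotient of $D_w$ by the elements $uav$ with $(u,v)\neq(1,1)$. Then $I(F[X_n])$ is the free Abelian group on the generating $n$-cells over $w$. The free resolutions $F[X]$ and $F[\Sigma]$ are homotopy equivalent, so that the homology of $I(F[X])$ is $\Zb$, concentrated in degree $k$. In particular, there is a generating $k$-cell over $w$.

Let $\varphi$ be a generating $n$-cell over $w$, with $n\geq2$. Choose an $n$-cell $g:t(\varphi)\to s(\varphi)$ in $X^*$. The class $z$ of $\varphi\star_{n-1}g$ in $I(F[X_n])$ is non-zero, since brackets have non-negative coefficients. There are $(n+1)$-cells from $\varphi\star_{n-1}g$ to the identity and back. Their classes have non-negative coefficients and have boundaries $z$ and $-z$. This requires two generating $(n+1)$-cells over $w$, which settles all $n>k$ by induction. In degree $k$, there is a non-zero boundary and the homology is infinite, so that the rank is at least $2$ there too.
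\end{proof}

\subsection{A 3-category with a finite resolution with inverses}

We construct a finite $(4,3)$-polygraph $\Omega$ whose Squier complexes are all simply connected, infinitely many of them being $2$-spheres. The spheres come from a cyclic dependency between three $3$-cells, a known phenomenon in $3$-dimensional pasting, see~\cite{Po}.

\subsubsection{Lanes}
The $0$-cells of $\Omega$ are $y_0,\dots,y_4$. Its $1$-cells are $e_i,e_i':y_{i-1}\to y_i$, for $i=1,2,3$, and three $1$-cells $e_4$, $e_4'=e_5$ and $e_5'$ from $y_3$ to $y_4$. For each \emph{lane} $i$ in $\{1,\dots,5\}$, there are four $2$-cells $e_i\Rightarrow e_i'$, called the \emph{states} $0,1,2,3$ of that lane. So the lanes $1,2,3$ stand side by side and, next to them, lane $4$ stands above lane $5$. A $2$-cell of $\Omega_2^*$ contains at most one state of each lane, and it is determined by these states and by its source.

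The \emph{blocks} are the sets $\{1,2,3\}$, $\{4\}$ and $\{5\}$. A \emph{support} is a lane, a block or a union of two blocks. States chosen in the lanes of a support compose into a $2$-cell, by $\star_1$ for $\{4,5\}$ and by $\star_0$ otherwise. We specify a generating $3$-cell by its support and by the change of state it makes in each lane of that support.

\subsubsection{Letters and rules}
We say that $\sa$ \emph{opens} $\{1,2,3\}$ and \emph{closes} $\{5\}$, that $\sbb$ opens $\{4\}$ and closes $\{1,2,3\}$, and that $\scc$ opens $\{5\}$ and closes $\{4\}$. The generating $3$-cells, called \emph{letters}, include:
\begin{itemize}
\item each $z$ in $\{\sa,\sbb,\scc\}$, which takes the lanes it opens from $0$ to $1$ and those it closes from $2$ to $3$;
\item a letter $r_i$ for each lane $i$, which takes that lane from $1$ to $2$;
\item a letter $\ell$, which takes lane $4$ from $1$ to $1$.
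\end{itemize}
The $4$-cells, called \emph{rules}, are the eight elements of
\[
V=\{(\sa,1),(\sa,2),(\sa,3),(\sbb,1),(\sbb,2),(\sbb,3),(\scc,4),(\scc,5)\}.
\]
The source of $\rho=(z,i)$ is the composite of $z$ and $r_i$ on the support of $z$, in the only possible order. Its target is the composite of two further letters $\rho^{\mathrm o}$ and $\rho^{\mathrm c}$. Their supports are the block opened and the block closed by $z$, respectively, and they change the states there as $s(\rho)$ does. This completes the definition of $\Omega$. We put $\cC=\Omega_3^*/V$.

Two rules are \emph{compatible} when they differ in both coordinates. The sets of pairwise compatible rules form a simplicial complex $K$. It is the join of a hexagon and two points, hence a $2$-sphere with eight vertices. For $V'\subseteq V$, we denote by $\Lambda(V')$ the cube complex of the points of $[0,1]^{V'}$ whose non-zero coordinates are indexed by pairwise compatible rules. It is star-shaped about the origin.

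\subsubsection{The Squier complex}
Adjoin freely to $\Omega_3^*$ a $3$-cell $x_\rho$ parallel to $s(\rho)$, called a \emph{hole}, for each rule $\rho$. Let $Q$ be the cube complex whose $k$-cubes are the $3$-cells with $k$ holes, the faces being obtained by replacing a hole $x_\rho$ with $s(\rho)$ or $t(\rho)$. Its connected components $Q_w$ are indexed by the $3$-cells $w$ of $\cC$. Composition gives cubical maps $Q_w\times Q_{w'}\to Q_{w\star_iw'}$, for $i\leq2$, that preserve the dimensions of cubes.

\begin{lemma}\label{l:Q}
There are distinct $3$-cells $w_0,w_1,\dots$ in $\cC$ with the following properties.
\begin{enumerate}[\bf i)]
\item Each $Q_{w_m}$ is the subcomplex $\mathbb S$ of $\Lambda(V)$ formed by the cubes that do not contain the origin. It is homeomorphic to $K$.
\item Every other $Q_w$ is contractible, of dimension at most $2$.
\item The only $3$-cells composable with $w_m$ are the identities of its iterated sources and targets.
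\end{enumerate}
\end{lemma}

\begin{proof}
We first describe the $3$-cells, holes being allowed. Each is a $2$-composite of whiskered generators. By the shape of $\Omega_2^*$, a generator applies to a $2$-cell exactly when this $2$-cell has the required states, and then the whisker is unique. If two generators with disjoint supports apply to a $2$-cell, their sources are separate factors in a decomposition of it by $\star_0$ and $\star_1$, so that they commute by the exchange relations. Two sequences of generators with the same subsequence in each lane differ by such commutations. Moreover, every generator but $\ell$ increases the states of its lanes. It follows that a $3$-cell is determined by its source and by its multiset of generators.

Conversely, take a $2$-cell and a multiset of generators that forms, in each lane, a path starting at the state of the $2$-cell. They come from a $3$-cell if, and only if, the union of the orders given by the lanes has no cycle. There is no cycle inside a block: the generator that leaves state $0$ comes first, then come the letters $\ell$ and $r_i$, and then the generator that reaches state $3$. The only generators that meet two blocks are $\sa$, $\sbb$, $\scc$ and the holes, and we count a hole $x_{(z,i)}$ as an occurrence of $z$. Each of them is last in the block it closes and first in the block it opens. So there is a cycle if, and only if, all three of $\sa$, $\sbb$ and $\scc$ occur.

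In the multiset of a cube, replace each hole $x_\rho$ and each pair $\rho^{\mathrm o},\rho^{\mathrm c}$ with the two letters of $s(\rho)$. The resulting multiset $M$ is the same for all the faces of the cube. Let $V'$ be the set of rules $(z,i)$ such that $z$ and $r_i$ are in $M$. A cube with given source and given $M$ corresponds to a set $\tau\subseteq V'$ of pairwise compatible rules, together with a subset $\sigma\subseteq\tau$: the rules of $\sigma$ have been applied, and those of $\tau\setminus\sigma$ are holes.

If $M$ misses one of $\sa$, $\sbb$, $\scc$, all the pairs $(\sigma,\tau)$ occur. We get the component $\Lambda(V')$, which is contractible and has dimension at most $2$. Otherwise, $M$ consists of $\sa,\sbb,\scc,r_1,\dots,r_5$ and of $m\geq0$ copies of $\ell$, and $V'=V$. The pairs that occur are those with $\sigma\neq\emptyset$. They form $\mathbb S$, which is homeomorphic to $K$ by radial projection. We call $w_m$ the corresponding $3$-cell. It takes all five lanes from state $0$ to state $3$, which gives \textbf{iii)}.
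\end{proof}

\begin{proposition}\label{p:asph}
The polygraph $\Omega$, with no cells above dimension $4$, is a finite $(\infty,3)$-resolution of $\cC$. In particular, $\cC$ is $\FDT_\infty$ in the sense of~\cite{GM}.
\end{proposition}

\begin{proof}
Every $4$-cell of $\Omega^\top$ is represented by an edge path of $Q$, and the squares of $Q$ commute in $\Omega^\top$ by the exchange relation. The components of $Q$ are simply connected, so that parallel $4$-cells are equal.
\end{proof}

\subsection{The resolutions of this 3-category without inverses}

\subsubsection{Flips}
Paths in a cube complex are edge paths, whose edges may be followed in either direction. A \emph{flip} from a path $p$ to a path $q$ replaces two consecutive edges that join opposite corners of a square with the two other edges of that square. Its \emph{chain} is the square, oriented so that its boundary is $p-q$. Flips give equalities in a free $4$-category, whereas the cancellation of an edge with its opposite needs strict inverses. The next lemma says that flips alone cannot sweep the sphere $\mathbb S$. Its proof uses the cube complex of order ideals of a poset, see~\cite{AOS}.

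\begin{lemma}\label{l:flip}
In $Q$, a sequence of flips from a path to itself has total chain zero.
\end{lemma}

\begin{proof}
The total chain is a $2$-cycle. By Lemma~\ref{l:Q}, only the case of $\mathbb S$ needs a proof. A path in $\Lambda(V)$ is given by its first vertex and by the word $\rho_1\cdots\rho_N$ of the coordinates it switches. A flip exchanges two consecutive compatible rules. Conversely, any such exchange gives again a path in $\Lambda(V)$, because this complex is defined by conditions on pairs of coordinates.

Let $\prec$ be the order on $\{1,\dots,N\}$ generated by $i\prec j$ whenever $i<j$ and the rules $\rho_i$ and $\rho_j$ are not compatible. This includes the case $\rho_i=\rho_j$. Put
\[
J=\big\{\,\eta\in[0,1]^N\ \big|\ \eta_i=1\text{ whenever }i\prec j\text{ and }\eta_j>0\,\big\}.
\]
This cube complex is contractible: push the coordinate of a maximal element to $0$, and repeat. Its vertices are the order ideals. Its monotone paths from the empty ideal to the full one are the linear extensions of $\prec$, all obtained from the original word by exchanges of compatible rules. Hence switching the coordinates $\rho_i$, for $i$ in an ideal, defines a cubical map $\pi:J\to\Lambda(V)$. It is injective on each cube.

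The given sequence of flips lifts to $J$. The lift is closed, because equal rules are never exchanged. Its total chain is thus a boundary $\partial y$, none of whose squares has a vertex over the origin. It is sufficient to prove that $\pi(y)=0$.

Every $3$-cube of $\Lambda(V)$ contains the origin, so that every $3$-cube of $J$ has exactly one vertex $I$ over the origin. Write $y=\sum y_I$ accordingly. A square that contains $I$ has the same coefficient in $\partial y_I$ as in $\partial y$, namely $0$. So the boundary of $\pi(y_I)$ has no square containing the origin. In other words, when the $3$-cubes of $\Lambda(V)$ are identified with the triangles of $K$, the chain $\pi(y_I)$ is a $2$-cycle of $K$.

The edges of $J$ at $I$ correspond to the maximal elements of $I$ and to the minimal elements of its complement. These are two antichains, each labelled by at most three rules. Hence the cycle $\pi(y_I)$ involves at most six of the eight vertices of the sphere $K$, and it is zero.
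\end{proof}

\subsubsection{A 5-category that detects the spheres}
Let $T$ be a cube complex that satisfies the conclusion of Lemma~\ref{l:flip}. We define a $2$-category $\cP(T)$. Its $0$-cells are the vertices, and its $1$-cells are the paths modulo flips. Its $2$-cells are the triples $(p,q,\zeta)$, where $p$ and $q$ are parallel paths and $\zeta$ is a $2$-chain with boundary $p-q$. They are taken modulo flipping $p$ or $q$ while correcting $\zeta$ by the chain of the flip. Both compositions add the chains. By the hypothesis on $T$, once $p$ and $q$ are fixed, distinct chains $\zeta$ give distinct $2$-cells. The construction is functorial for cubical maps that preserve the dimensions of cubes.

If $T$ is contractible of dimension at most $2$, then $\cP(T)$ has exactly one $2$-cell between any parallel $1$-cells. By Lemma~\ref{l:Q}, the product of the components $Q_w$ attached to a composable family of $3$-cells is either of this form, or is the product of $\mathbb S$ with points. Moreover, a path modulo flips in a product is the same as a family of paths modulo flips in the factors. So $\cP$ preserves all these products.

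Consequently, the three compositions of $Q$, with their associativity, unit and exchange relations, carry over to the $2$-categories $\cP(Q_w)$. We obtain a $5$-category $\cW$ whose underlying $3$-category is $\Omega_3^*$, and whose cells of dimensions $3$, $4$ and $5$ over $w$ form $\cP(Q_w)$. The projection $\cW\to\cC$ is acyclic, because each $Q_w$ is connected and has trivial first homology group.

\begin{theorem}\label{t:counter}
For every $p\geq3$, there exists a $p$-category with a finite $(\infty,p)$-resolution, all of whose $\infty$-resolutions have infinitely many $(p+3)$-cells.
\end{theorem}

\begin{proof}
Let $p=3$. By Proposition~\ref{p:asph}, it is sufficient to show that any $\infty$-resolution $Y$ of $\cC$ has a generating $6$-cell over each $w_m$. Suppose that it has none over some $w_m$.

Since $Y_5^*$ is free and $\cW\to\cC$ is acyclic, there is a $5$-functor $H:Y_5^*\to\cW$ over $\cC$. Any parallel $5$-cells of $Y^*$ over $w_m$ are joined by a $6$-cell. The generating $6$-cells that occur in it lie over factors $w$ of $w_m$ other than $w_m$. For those, $Q_w$ is contractible by Lemma~\ref{l:Q}, so that $H$ identifies the source and target of each of these generators. Hence
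\begin{equation}\label{e:H}
\text{parallel $5$-cells of $Y^*$ over $w_m$ have the same image by $H$.}
\end{equation}

Let $\Xi$ be the $5$-polygraph obtained from $\Omega$ by adding, for each rule $\rho$, an opposite $4$-cell $\rho'$ and four $5$-cells, from $\rho\star_3\rho'$ and $\rho'\star_3\rho$ to identities and back. A path of $Q$ defines a $4$-cell of $\Xi^*$, which is unchanged by flips. As $Y$ is a resolution, there is a $5$-functor $G:\Xi^*\to Y_5^*$ over $\cC$.

Both sides of each rule have two letters, so that every letter is the only vertex of its component. Thus $HG$ is the identity on $\Omega_3^*$. The component of $s(\rho)$ is a single edge. So $HG$ sends the $4$-cell of a path $q$ to the class of a path $\tilde q$, in which each edge of $q$ is replaced with a path that runs back and forth along that edge, with the same endpoints. In particular, $q$ and $\tilde q$ have the same $1$-chain. We consider two kinds of moves from a path $q$ to a path $q_1$.
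\begin{itemize}
\item A flip with chain $\kappa$ gives an identity $5$-cell of $\Xi^*$. The paths $\tilde q$ and $\tilde q_1$ are related by flips across the same square. Their total chain has boundary $q-q_1$, so it is $\kappa$. Hence the image of this identity by $HG$ is $(\tilde q,\tilde q_1,\kappa)$.
\item The insertion or deletion of an edge followed by its opposite gives a whiskered generating $5$-cell of $\Xi^*$. Its image is $(\tilde q,\tilde q_1,0)$, since a single edge carries no non-zero $2$-chain.
\end{itemize}
The boundary of a square of $Q_{w_m}=\mathbb S$ can be contracted by such moves across that square, and also across the complementary disc. This gives a sequence of moves from a constant path $o$ to itself whose total chain $\zeta$ is non-zero. The corresponding $5$-cell $\Theta$ of $\Xi^*$ is parallel to an identity, while $HG(\Theta)=(o,o,\zeta)$ is not an identity. So $G(\Theta)$ contradicts~\eqref{e:H}.

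For $p>3$, we suspend $\Omega$, $\cC$, $\cW$ and $\Xi$, $p-3$ times. Each suspension adds two new $0$-cells and raises the dimension of every former cell by one, and the same proof applies.
\end{proof}

\end{document}
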